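# Families of congruences for powers of generalized central trinomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_k(b,c)$ be the coefficient of $X^k$ in $(X^2+bX+c)^k$, and let $d=b^2-4c$. Z.-W. Sun evaluated several sums $\sum_{k=0}^{p-1}f(k)T_k(b,c)^r/m^k$ modulo $p$ for all $b$ and $c$ at once. We ask which denominators $m$ allow such a congruence. Let $r=2$ or $r\ge4$, and let $m$ be a homogeneous rational function of degree $r$ in $b,\sqrt c,\sqrt d$. We prove that a sum with a polynomial weight $f$ which does not telescope can have a closed form only if
$$m=\pm d^{r/2}\qquad\text{or}\qquad m=(b+2\sqrt c)^i(b-2\sqrt c)^{r-i}\quad(0\le i\le r).$$
This holds even if the closed form is required only for a positive proportion of the parameters modulo infinitely many primes. For each $r\ge4$ we also show that, with no hypothesis on the shape of $m$, the exceptional families lie on finitely many curves.

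## 1. Introduction

The generalized central trinomial coefficients are $T_k(b,c)=[X^k](X^2+bX+c)^k$. With $d=b^2-4c$ we have $T_k(b,c)=d^{k/2}P_k(b/\sqrt d)$, where $P_k$ is the Legendre polynomial. The Delannoy polynomials are $D_k(t)=T_k(2t+1,t^2+t)$. We put $T_k=0$ for $k<0$.

Let $p$ be an odd prime not dividing the denominators below. Among the congruences modulo $p$ proved by Sun [Su] are
$$\sum_{k=0}^{p-1}\frac{T_k(b,c)}{m^k}\equiv\Big(\frac{(m-b)^2-4c}p\Big),\qquad \sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{d^k}\equiv\Big(\frac{cd}p\Big),$$
$$\sum_{k=0}^{p-1}\frac{T_k(b,c^2)^2}{(b-2c)^{2k}}\equiv\Big(\frac{-c^2}p\Big),\qquad \sum_{k=0}^{p-1}(2k+1)\frac{T_k(b,c)^2}{(-d)^k}\equiv0.$$
He also made conjectures on higher powers. There are systematic ways of producing congruences of this kind, for example those of Chen, Hou and Zeilberger [CHZ] and of Hou and Li [HL]. They do not tell us when all the congruences have been found. That is the question studied here.

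By a *family* we mean a triple $b,c,m\in\mathbb Q(t)$ with $cdm\ne0$ and $b^2/c$ nonconstant. For $r\ge2$ and a *weight* $f\in\mathbb Q(t)[k]$ put
$$S_N(f)=\sum_{0\le k<N}f(k)\frac{T_k(b,c)^r}{m^k}.$$
The weight *telescopes* if there are finitely many polynomials $g_i$, with coefficients algebraic over $\mathbb Q(t)$, such that $S_N(f)=m^{-N}\sum_i g_i(N)T_{N+i}(b,c)^r$ for all $N\in\mathbb Z$.

Call the family *$r$-generic* if, for every weight $f$ that does not telescope,
$$\#\{t\in\mathbb F_p:\ H(t,S_p(f)(t))=0\}=o(p)\qquad(p\to\infty),\tag{1.1}$$
uniformly in nonzero polynomials $H\in\mathbb F_p[t,X]$ of bounded degree. Then $S_p(f)$ is not congruent to any combination of Legendre symbols with coefficients in $\mathbb Q(t)$, even for a positive proportion of $t$.

Our main result is the following.

**Theorem 1.1.** *Let $r=2$ or $r\ge4$. Consider a family in which $m$ is a homogeneous rational function of degree $r$ in $b,\sqrt c,\sqrt d$ with algebraic coefficients. The family is $r$-generic unless*
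$$m=\pm d^{r/2}\qquad\text{or}\qquad m=(b+2\sqrt c)^i(b-2\sqrt c)^{r-i}\ \text{ with }\ i\in\{0,\dots,r\}.\tag{1.2}$$

*Example* 1.2. For $r=2$ the list (1.2) consists of $\pm d$ and $(b\pm2\sqrt c)^2$, exactly the denominators used for squares above. For $r\ge4$ and $m\in\mathbb Q\setminus\{0,\pm1\}$, no sum $\sum_{k<p}f(k)D_k(t)^r/m^k$ has a closed form unless $f$ telescopes. In contrast, if $m=\pm1$ and $f(-1-k)=-f(k)$, then this sum vanishes modulo $p$, because $D_{p-1-k}(t)\equiv D_k(t)$.

To a family we attach the algebraic functions
$$\alpha=\frac{b+2\sqrt c}{\sqrt d},\qquad x=\frac{\alpha+\alpha^{-1}}2,\qquad z=\frac{d^{r/2}}m.$$
Then $T_k(b,c)^r/m^k=P_k(x)^rz^k$. The hypothesis of Theorem 1.1 says that $z\in\overline{\mathbb Q}(\alpha)$. The list (1.2) says that $z=\pm1$, or that $z=\alpha^j$ with $j\in J:=\{-r,-r+2,\dots,r\}$. Without the hypothesis we still have finiteness.

**Theorem 1.3.** *For each $r\ge4$ there is a nonzero polynomial $\Delta_r\in\mathbb C[X,Y]$ such that every family with $\Delta_r(\alpha,z)\ne0$ is $r$-generic.*

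Both theorems rest on a study of the series
$$F(x,z)=\sum_{i\ge0}P_i(x)^rz^i.$$

**Theorem 1.4.** *Let $r\ge2$ and $n=\lfloor(r+1)^2/4\rfloor$. For generic $x$, the minimal differential equation of $F$ in $z$ is irreducible of order $n$. Its monodromy at $0$ is unipotent, with Jordan blocks of sizes $r,r-2,r-4,\dots$. The derived Lie algebra of its algebraic monodromy group is $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$.*

*Remark* 1.5. These results do not classify all congruences of Sun's type. They leave out $r=3$, and they do not list the congruences that hold for the denominators (1.2). They also say nothing about a single triple of integers $(b,c,m)$. For a fixed sum, even non-vanishing modulo infinitely many primes is difficult; see [LZ] and [B] for results of that kind.

Theorem 1.4 is proved in Section 2, using the passage between recurrences and differential equations that underlies Katz's work [K2]. Section 3 reduces (1.1) to a question about monodromy. It uses Stepanov's method [St], which Heath-Brown [H] applied to a truncated series. The two main theorems are proved in Section 4 with the help of Hodge theory, and Theorem 1.3 depends on a theorem of Baldi, Klingler and Ullmo [BKU]. Section 5 contains two conjectures.

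## 2. Proof of Theorem 1.4

We first take $x$ to be a transcendental real number greater than $1$, with $\alpha>1$. Identities over $\mathbb Q(x)$ then hold for an indeterminate $x$. Put $\theta=z\,\partial/\partial z$ and $\mathcal D=\mathbb C[z^{\pm1}]\langle\theta\rangle$.

Let $\mathcal P$ be the two-dimensional space over $\mathbb C(k)$ with generators $u_i$ $(i\in\mathbb Z)$ and relations
$$(k+i+1)u_{i+1}=(2k+2i+1)xu_i-(k+i)u_{i-1}.\tag{2.1}$$
Let $\theta$ act on $\operatorname{Sym}^r\mathcal P$ as multiplication by $k$, and let $z$ act as the shift $k\mapsto k-1$, $u_i\mapsto u_{i-1}$. Define
$$M=\mathcal Du_0^r=\sum_i\mathbb C[k]u_i^r,\qquad w=ku_{-1},\qquad e_j=u_0^{r-j}w^j.$$

For $a\in\mathbb C$ let $O_a$ be the local ring of $\mathbb C[k]$ at $a$. For large $|i|$, the lattice $O_au_i+O_au_{i+1}$ depends only on the sign of $i$; call it $\Lambda_a^\pm$. Every $u_i$ lies in $\Lambda_a^+$ or in $\Lambda_a^-$. The two lattices coincide if $a\notin\mathbb Z$, while
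$$\Lambda_0^+=O_0u_0+O_0ku_{-1},\qquad\Lambda_0^-=O_0ku_0+O_0u_{-1}.\tag{2.2}$$

**Lemma 2.1.** *No proper nonzero $\mathbb C(k)$-subspace of $\operatorname{Sym}^r\mathcal P$ is stable under the shift.*

*Proof.* The equation $(k+1)\rho(k)=(2k+1)x-k/\rho(k-1)$ has two formal solutions
$$\rho_\pm=\alpha^{\pm1}\Big(1-\frac1{2k}+\cdots\Big)\in\mathbb C((1/k)).$$
The elements $y_\pm=u_1-\rho_\pm u_0$ span stable lines. The shift multiplies the monomials $y_+^iy_-^{r-i}$ by series with distinct constant terms. So over $\mathbb C((1/k))$ every stable subspace is spanned by some of these monomials.

Suppose that a proper nonzero stable subspace is defined over $\mathbb C(k)$. Its stabilizer in $\mathfrak{sl}(\mathcal P)$ is a proper subalgebra containing the diagonal matrices. Hence one of $\rho_\pm$, say $\rho$, has degree at most $2$ over $\mathbb C(k)$. The field $\mathbb C(k,\rho)$ is stable under the shift, so it has no finite branch point. Thus $\rho$ is rational.

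In the corresponding quotient of $\mathcal P$ we have $u_{i+1}=\rho(k+i)u_i$. If $a\notin\mathbb Z$, the equality $\Lambda_a^+=\Lambda_a^-$ shows that $\rho$ has as many zeros as poles in $a+\mathbb Z$. Since $\rho(\infty)\ne0,\infty$, the same is true in $\mathbb Z$. Therefore the coefficient of $1/k$ in $\rho/\rho(\infty)$ is an integer. But it equals $-1/2$. ∎

**Lemma 2.2.** *The $\mathcal D$-module $M$ is simple and contains each $e_j$. There is an isomorphism $M\cong\mathcal DF$ sending $e_j$ to*
$$E_j=\sum_{i\ge0}P_i^{r-j}(iP_{i-1})^jz^i,\qquad E_0=F.$$

*Proof.* As $i\to\pm\infty$, the images of the $u_i$ in $\Lambda_a^\pm/(k-a)\Lambda_a^\pm$ point in infinitely many directions. Otherwise a nonzero solution of (2.1) with $k=a$ would have infinitely many zeros. This contradicts Poincaré's theorem on recurrences, since $|\alpha|\ne|\alpha^{-1}|$.

The $r$th powers of $r+1$ pairwise independent vectors span $\operatorname{Sym}^r\mathbb C^2$. By Nakayama's lemma, the $u_i^r$ with $\pm i\ge i_0$ generate $\operatorname{Sym}^r\Lambda_a^\pm$ for every large $i_0$. Hence the localization of $M$ at $a$ is
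$$M_a=\operatorname{Sym}^r\Lambda_a^++\operatorname{Sym}^r\Lambda_a^-.\tag{2.3}$$
This contains $e_j$ for every $a$, so $e_j\in M$.

By Lemma 2.1, a nonzero submodule $M'$ contains $h(k)u_0^r$ for some polynomial $h\ne0$. Then $M'_a$ contains $u_i^r$ for all large $|i|$. Thus $M'_a=M_a$ for all $a$, and $M'=M$.

For $a\in\mathbb Z$, the $O_a$-module generated by all the $u_i$ is free on $u_{-a}$ and $u_{-a-1}$. Evaluate it at $k=a$, $u_{-a}=1$, $u_{-a-1}=0$. Then $u_i$ goes to $P_{a+i}$ if $a+i\ge0$, and to $0$ otherwise. Taking the resulting value of an element of $M$ as the coefficient of $z^a$ gives a surjection $M\to\mathcal DF$ with $e_j\mapsto E_j$. It is injective because $M$ is simple. ∎

*Proof of Theorem* 1.4. The coordinates of $u_0,\dots,u_{r+1}$ in the basis $u_0,u_1$ are regular at $k=\infty$, and their limits are pairwise independent. So the linear relation among $u_0^r,\dots,u_{r+1}^r$ tends to the one with characteristic polynomial $\prod_{j\in J}(X-\alpha^j)$. After clearing denominators, we see that $F$ is killed by an operator
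$$\prod_{j\in J}(1-\alpha^jz)\,\theta^h+\sum_{l<h}c_l(z)\theta^l,\qquad c_l\in\mathbb C[z],\quad\deg c_l\le r+1.\tag{2.4}$$
This operator is Fuchsian. At each simple zero of its leading coefficient it has $h-1$ independent holomorphic solutions (Pochhammer's lemma; see [BH, §2]). So the local monodromy of $M$ there is trivial or a pseudo-reflection. Irreducibility follows from Lemma 2.2.

A solution at $0$ is a homomorphism $\varphi:M\to z^a\mathbb C((z))[\log z]$. For $g\in M$ let $\lambda(g)$ be the coefficient of $z^a(\log z)^0$ in $\varphi(g)$. This identifies such solutions with the linear forms on $M_a/\operatorname{Sym}^r\Lambda_a^-$. There are no nonzero ones if $a\notin\mathbb Z$. For $a=0$ the solution is recovered as
$$\Pi=\varphi(F)=\sum_{i\ge0}z^i\sum_{l\ge0}\lambda(k^lu_i^r)\frac{(\log z)^l}{l!}.\tag{2.5}$$
By (2.2) and (2.3), $\lambda$ is given by the numbers
$$\lambda_{j,l}=\lambda(k^le_j),\qquad\text{subject only to }\ \lambda_{j,l}=0\ \text{ for }\ l\ge r-2j.\tag{2.6}$$
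Up to the factor $2\pi i$, the logarithm $N_z$ of the monodromy at $0$ replaces $\lambda_{j,l}$ by $\lambda_{j,l+1}$. This gives the Jordan blocks and the order $\sum_{0\le j<r/2}(r-2j)=n$.

Let $G$ be the algebraic monodromy group. It permutes the isotypic components of $G^\circ$ transitively. These have dimension at least $2$, because $1\ne\exp N_z\in G^\circ$. Each is therefore preserved by all pseudo-reflections and by $\exp N_z$, so there is only one. Its multiplicity is $1$, since the Jordan blocks have distinct sizes. Thus $G^\circ$ acts irreducibly. An irreducible semisimple subalgebra of $\mathfrak{gl}_n$ normalized by a pseudo-reflection is $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$ [K1, Theorem 1.4]. ∎

We now let $x$ vary. The formulas $(x^2-1)P_i'=i(xP_i-P_{i-1})$ and $(x^2-1)P_{i-1}'=i(P_i-xP_{i-1})$ give
$$(x^2-1)\partial_xE_j=(r-2j)x\theta E_j-(r-j)E_{j+1}+j\theta^2E_{j-1}.$$
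Hence $F$ generates a connection $\mathcal E$ of rank $n$ in the two variables $x,z$. For its solutions,
$$(x^2-1)\lambda_{j,l}'=(r-2j)x\lambda_{j,l+1}-(r-j)\lambda_{j+1,l}+j\lambda_{j-1,l+2}.\tag{2.7}$$
By (2.4) and (2.7), the solutions form a local system $\mathcal H$ on
$$S=\{(\alpha,z):\ \alpha\ne0,\pm1,\ \ z\ne0,\ \ z\ne\alpha^j\text{ for }j\in J\}.$$
It is invariant under the two symmetries
$$(\alpha,z)\mapsto(\alpha,1/z),\qquad(\alpha,z)\mapsto(-\alpha,(-1)^rz).\tag{2.8}$$
The second fixes $F$. For the first, the substitution $k\mapsto-1-k$, $u_i\mapsto u_{-i}$ preserves (2.1). It also fixes $k(xu_0-u_{-1})$, which expresses the derivative in $x$. So $z^{-1}\Pi(x,1/z)$ is a solution whenever $\Pi$ is.

The *degree* of a solution near $z=0$ is the largest $j+l$ for which $\lambda_{j,l}$ is not identically zero. By (2.7), the monodromy of the region $0<|z|<\min(|\alpha|,|\alpha|^{-1})^r$ preserves the filtration by degree and acts trivially on its graded pieces.

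Let $P_\nu,Q_\nu$ be the Legendre functions, let $\psi=\Gamma'/\Gamma$, and put
$$I=\sum_{i\ge0}z^{i+\epsilon}P_{i+\epsilon}^r\exp(\eta R_i),\qquad R_i=-2\frac{Q_{i+\epsilon}}{P_{i+\epsilon}}-2\psi(1+\epsilon)+2\psi(1).$$

**Lemma 2.3.** *For $j<r/2$, the Taylor coefficients of $I$ in $\epsilon,\eta$ of total order at most $j$ form a basis of the solutions of degree at most $j$.*

*Proof.* The substitution $k\mapsto\epsilon$, $u_i\mapsto P_{i+\epsilon}+\eta Q_{i+\epsilon}$ respects (2.1) and the differentiation formulas. It sends $w$ into the ideal $(\epsilon,\eta)$. Extracting a Taylor coefficient of total order at most $j$ therefore gives a form $\lambda$ of degree at most $j$ satisfying (2.6) and (2.7). By (2.5), these solutions have the same span as the stated coefficients of $I$. Their leading terms are the monomials of degree at most $j$ in $\log z$ and $Q_0(x)$. So they are independent, and their number is the dimension given by (2.6). ∎

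## 3. A criterion for genericity

Call a local system *strongly irreducible* if the identity component $G^\circ$ of its algebraic monodromy group acts irreducibly.

**Lemma 3.1.** *Let $y'=Ay$ be a strongly irreducible system of rank $n\ge2$ over $\mathbb Q(t)$. For each large $p$ let $y_p\in\mathbb F_p(t)^n$ be a nonzero solution of degree $O(p)$, with finite poles only at the zeros of a fixed polynomial. Let $H_p\in\mathbb F_p[t,X]$ be nonzero of bounded degree. Then $H_p(t,y_{p,1}(t))=0$ for only $o(p)$ elements $t\in\mathbb F_p$.*

*Proof.* Suppose there are at least $\delta p$ such elements for infinitely many $p$. Take a nonprincipal ultrafilter on these primes, and identify the ultraproduct of the fields $\overline{\mathbb F}_p$ with $\mathbb C$. The ultraproduct of the differential fields $\overline{\mathbb F}_p(t)$ contains $t$, $\tau=(t^p)_p$ and the coordinates of $y=(y_p)_p$. Here $t,\tau$ are algebraically independent, $\tau'=0$, $y'=Ay$ and $y\ne0$. The $H_p$ define a nonzero $H\in\mathbb C[t,X]$.

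Let $h(t)$ clear the denominators of $A$. Then $B=\mathbb C[t,1/h(t),\tau,y]$ is a domain stable under differentiation. Let $Y=\operatorname{Spec}B$ and $e=\dim Y$.

For all but finitely many $\tau_0$, the fibre $Y_{\tau_0}$ has pure dimension $e-1$ and has no component inside $\{y=0\}$. Its ideal is stable under differentiation, so it is invariant under parallel transport. If $h(t_0)\ne0$, it follows that $Y_{t_0,\tau_0}\subset\mathbb C^n$ has pure dimension $e-2$. Its components are stable under $G^\circ$, and none of them is $\{0\}$. By irreducibility, $y_1$ is nonconstant on each component.

Take $t_0=\tau_0$. We conclude that, after inverting a suitable polynomial in $\tau$, the ideal
$$\mathfrak a=(\tau-t,\ H(t,y_1))$$
satisfies $\dim B/\mathfrak a\le e-2$.

Let $B_N$ consist of the elements of degree at most $N$ in the generators. Then $\dim B_N\gg N^e$, and the image of $B_N$ in $B/\mathfrak a$ has dimension $O(N^{e-2})$. Differentiation raises the degree by a bounded amount. Fix a positive integer $L$. For $\Phi\in B_N$, the conditions
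$$\Phi^{(i)}\in\mathfrak a\qquad(0\le i<LN)$$
amount to $O_L(N^{e-1})$ linear equations. So they have a nonzero solution when $N$ is large.

For almost all $p$ in the sense of the ultrafilter, we obtain a nonzero $\Phi_p\in\overline{\mathbb F}_p(t)$ of degree at most $KNp$, where $K$ is independent of $L$ and $N$. Since $t^p=t$ on $\mathbb F_p$, it vanishes to order at least $LN$ at $\delta p-O(1)$ points. Hence $\delta L\le K$, which is false for large $L$. ∎

**Lemma 3.2.** *Let $C$ be the curve traced by $(\alpha,z)$ in a family. If $C$ meets $S$ and $\mathcal H$ is strongly irreducible along $C$, then the family is $r$-generic.*

*Proof.* Work over the algebraic closure of $\mathbb Q(t)$, and write $z_0$ for the value of $z$ in the family. By (2.4), $M$ is locally free of rank $n$ at $z_0$. Its fibre $M/(z-z_0)M$ is spanned by the classes of the $\theta^iF$.

Suppose the class of $f(\theta)F$ is zero. Then $f(\theta)F=(z_0z^{-1}-1)g$ for some $g\in M$. Comparing coefficients and summing shows that $f$ telescopes. So a weight $f_1$ that does not telescope can be completed to weights $f_1,\dots,f_n$ whose classes form a basis of the fibre.

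In this basis the pullback of $\mathcal E$ is a strongly irreducible system $y'=Ay$. The second symmetry in (2.8) shows that $A$ is independent of the sign of $\sqrt d$. Thus $A$ has entries in $\mathbb Q(t)$.

Let $F_p=\sum_{i<p}P_i^rz^i$. Schur's congruence $P_{i+pj}\equiv P_iP_j^p\pmod p$, for $0\le i<p$, gives
$$F(x,z)\equiv F_p(x,z)F(x^p,z^p)\pmod p.$$
The last factor has zero derivatives. So any fixed linear differential equation for $F$ holds for $F_p$ modulo all large $p$. In particular, $y_p=(S_p(f_1),\dots,S_p(f_n))$ solves $y'=Ay$ modulo $p$. It has degree $O(p)$ and poles in a fixed set.

It remains to see that $y_p\ne0$. The elements $f_i(\theta)F$ form a local basis of $M$ at $z_0$. Hence the $f_i(\theta)F_p$ satisfy a first-order system in $z$ that is nonsingular at $z_0$. If they all vanished there, they would vanish to order $p$, and so would $F_p$. But $F_p$ is a nonzero polynomial in $z$ of degree less than $p$. Now apply Lemma 3.1. ∎

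## 4. Proofs of Theorems 1.1 and 1.3

We use the following facts about polarizable variations of Hodge structure.

* **(H1)** The underlying complex local system is semisimple. Each irreducible constituent carries a complex variation, unique up to shift. The whole variation is a sum of these, tensored with constant Hodge structures [D, §1].
* **(H2)** A variation extends across a divisor around which its monodromy is trivial [G, §9].
* **(H3)** At a normal crossing with unipotent monodromy, the period map is asymptotic to a nilpotent orbit and defines a limit mixed Hodge structure. The logarithms $N_i$ of the monodromies are morphisms of type $(-1,-1)$. In particular, $N_i^l\ne0$ forces at least $l+1$ nonzero Hodge bundles [Sc].
* **(H4)** For $a_1,a_2>0$, the weight filtration of $a_1N_1+a_2N_2$ is the weight filtration of $N_2$ relative to that of $N_1$ [CK].

**Lemma 4.1.** *There is a polarizable integral variation $\mathbb V$ of weight $r-1$ on $S$ of which $\mathcal E$ is a complex direct summand, and whose irreducible constituents are all Galois conjugate. The section $F$ lies in $\operatorname{Fil}^{r-1}\mathcal E$.*

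*Proof.* Consider the variety and the differential form
$$z_1\cdots z_r=z,\qquad Y^2=\prod_{l=1}^r(1-2xz_l+z_l^2),\qquad\omega=\frac1Y\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{r-1}}{z_{r-1}}.$$
Since $\sum_iP_iz^i=(1-2xz+z^2)^{-1/2}$, the integral of $\omega$ over a small torus is $(2\pi i)^{r-1}F$.

For $x\ne\pm1$, the function $|\zeta+\zeta^{-1}-2x|^{-1}$ is integrable for Haar measure on $\mathbb C^*$. The integral of $|\omega|^2$ is a constant times $|z|^{-1}$ times the $r$-fold convolution of this function at $z$. It is therefore finite for almost all $(x,z)$. Hence $\omega$ is holomorphic on a smooth projective model of the generic fibre.

By (H1), there is a horizontal surjection from $H^{r-1}$ of this model onto $\mathcal E$ sending $\omega$ to $F$. Since $N_z^{r-1}\ne0$, the variation on $\mathcal E$ has at least $r$ nonzero Hodge bundles. So every copy of $\mathcal E$ in $H^{r-1}$ has Hodge indices exactly $0,\dots,r-1$. The surjection thus respects the Hodge filtration.

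Let $\mathbb V$ be the sum of the isotypic components of the Galois conjugates of the local system underlying $\mathcal E$. It extends to $S$ by (H2). ∎

Let $C\subset S$ be a curve on which $\alpha$ is nonconstant. By an *end* of $C$ we mean a branch along which one of the following holds:

* **(E1)** $z\max(|\alpha|,|\alpha|^{-1})^r\to0$;
* **(E2)** $\alpha\to1$ and $z\to\kappa$, where $\kappa\ne0,1,\infty$.

In case (E2), the degree of a solution is defined by continuation from small $z$, keeping $\alpha$ near $1$. Let $N$ be the logarithm of the monodromy at the end, and let $N_\alpha$ be that around $\alpha=1$.

**Lemma 4.2.** *At every end, the weight filtration of $N$ on $\mathcal H$ is the filtration by degree. In the limit mixed Hodge structure on $\mathcal E$, the piece dual to degree $i$ has type $(r-1-i,r-1-i)$.*

*Proof.* For $N_z$ the first assertion follows from (2.6).

Suppose that (E1) holds with $\alpha\to\pm1$, $0$ or $\infty$. Use the coordinates $(\alpha\mp1,z)$, $(\alpha,z\alpha^{-r})$ or $(\alpha^{-1},z\alpha^r)$ respectively. Then $N$ is a positive combination of $N_z$ and a second logarithm, which lowers the degree. By (H4), $N$ has the same weight filtration as $N_z$. At the other ends of type (E1), $N$ is a multiple of $N_z$.

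For (E2) we must treat $N_\alpha$. Set $k=u_0=1$. By (2.6), the piece dual to degree $i$ becomes the space of polynomials in $w$ of degree at most $i$, modulo those divisible by $w^{r-i}$. Put $\delta=1-w$. Taking the residue of (2.7) at $x=1$, we find that $N_\alpha$ acts, up to a nonzero factor, by
$$\delta^j\mapsto(r-j)\delta^{j+1}.$$
Let $2i\le r-1$. Then $N_\alpha^{r-1-2i}$ sends a nonzero polynomial of degree at most $i$ to a nonzero multiple of $\delta^{r-1-2i}$ of degree at most $r-1-i$. This cannot also be divisible by $w^{i+1}$. So the map from the $i$th piece to the $(r-1-i)$th is injective, hence bijective. This proves the first assertion.

At the corner $(\alpha,z)=(1,0)$, the piece dual to degree $0$ has weight $2r-2$, so it has type $(r-1,r-1)$. By the formula just given, it generates all the pieces under $N_z$ and $N_\alpha$. This proves the second assertion there. It also shows that the Hodge numbers of $\mathcal E$ are the dimensions of the graded pieces.

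At any other end, list the Hodge types $(a,a')$ of the limit, with $(r-1)/2$ subtracted from both entries. The numbers $a$ and the numbers $(a+a')/2$ form the same multiset. The powers of $N$ give the symmetry $(a,a')\mapsto(-a',-a)$. Hence
$$\sum a^2=\sum a'^2=\tfrac14\sum(a+a')^2,$$
and so $\sum(a-a')^2=0$. ∎

**Lemma 4.3.** *Suppose that $\mathcal H$ is not strongly irreducible along $C$, and fix an end. Then there are an $N$-stable space $W$ of solutions and an integer $j$ with $1\le j<r/2$ such that:*

(i) *every element of $W$ vanishes to order at least $j$ along $C$;*

(ii) *some $\Pi\in N^{r-1-2j}W$ has degree exactly $j$ and satisfies $N\Pi=0$.*

*Proof.* By (H1), on a finite cover of $C$ we have $\mathcal H=V\oplus W$ with nonzero complex subvariations $V,W$. The weight filtration splits accordingly. The solutions of degree $0$ form a line, which we may assume lies in $V$.

Let $j\ge1$ be the least degree occurring in $W$. The symmetry of the weight filtration of $N$ on $W$ gives $2j\le r-1$ and (ii).

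By Lemma 4.2, the Hodge indices of the summand of $\mathcal E$ dual to $W$ are at most $r-1-j$. So $W$ annihilates $\operatorname{Fil}^{r-j}\mathcal E$ along $C$. By Lemma 4.1 and Griffiths transversality, this bundle contains all partial derivatives of $F$ of order less than $j$. This gives (i). ∎

We also need a consequence of the uniqueness in Weierstrass preparation. Let
$$\Psi(s,y)=D(y)+s^h\phi(y)+O(s^{h+1})$$
be holomorphic near $(0,0)$, with $D$ monic of degree $j$. Suppose that $\Psi$ vanishes to order $j$ along $y=y_0(s)$, where $y_0(0)=0$. Then, for some constant $a$,
$$D=y^j,\qquad y_0=as^h+O(s^{h+1}),\qquad\phi=-jay^{j-1}+O(y^j).\tag{4.1}$$

*Proof of Theorem* 1.1. Let $C$ be the graph of a nonzero rational function $z(\alpha)$ other than the $\alpha^j$ with $j\in J$. Suppose that $\mathcal H$ is not strongly irreducible along $C$. By Lemma 3.2 it suffices to show that $z=\pm1$. We may apply the symmetries (2.8) to $C$.

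At each end we take $W,j,\Pi$ from Lemma 4.3. Since $1\le j<r/2$, the existence of an end excludes $r=2$. So $r\ge4$ in all the computations below.

**Step 1. There is no end of type (E1) with $x\to x_0\ne\pm1$.**

At such an end, $\ker N$ has dimension $\lceil r/2\rceil$. By Lemma 2.3 it consists of the series
$$\sum_iz^iP_i^r\,g(Q_i/P_i),\qquad\deg g<r/2.$$
They are holomorphic in $(x,z)$ if $x_0$ is finite, and in $(1/x,zx^r)$ if $x_0=\infty$.

For $\Pi$ we have $\deg g=j$. By Lemma 4.3(i), $g(Q_0(x))$ vanishes to order at least $j$ at $x_0$. Since $y=Q_0(x)-Q_0(x_0)$ is a local coordinate, we may assume that
$$\Pi=\sum_{i\ge0}z^iP_i^{r-j}(yP_i-U_i)^j.$$
Here $U_i=P_iQ_0-Q_i$ is a polynomial with the parity of $i-1$, and $U_0=0$, $U_1=1$.

If $x_0=\infty$, we take the branch with $Q_0(\infty)=0$. Then $yP_i-U_i=Q_i=O(x^{-i-1})$, so $\Pi$ is $x^{-j}$ times a unit. If $x_0=0$, parity and the inequality $r-j>j$ show that $\Pi$ is $x^j$ times a unit. In neither case can $\Pi$ vanish on $C$.

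So $x_0\ne0,\infty$. Then $\partial_z\Pi(x_0,0)=(-1)^jx_0^{r-j}\ne0$, which forces $j=1$.

As $r\ge4$, some solution in $N^{r-4}W$ is mapped by $N$ to $\Pi$. Let $\lambda$ be its linear form, which has degree $2$. We have $\lambda_{0,2}=0$ because $N\Pi=0$. We have $\lambda_{2,0}=0$ by (2.6), because the solution is in the image of $N_z^{r-4}$. We may normalize so that $\lambda_{1,1}=1$. Then (2.7) gives
$$(x^2-1)\lambda_{0,1}'=-r,\qquad(x^2-1)\lambda_{0,0}'=rx\lambda_{0,1}-r\lambda_{1,0}.\tag{4.2}$$
Insert $u_1=((2k+1)xu_0-w)/(k+1)$ in (2.5). The vanishing on $C$ of the logarithmic and non-logarithmic parts gives
$$\lambda_{0,1}+z\big(x^r\lambda_{0,1}-rx^{r-1}\big)=O(z^2),$$
$$\lambda_{0,0}+z\big(x^r(\lambda_{0,0}+r\lambda_{0,1})-rx^{r-1}(\lambda_{1,0}+r-2)\big)=O(z^2).$$
Thus $\lambda_{0,1}$ and $\lambda_{0,0}$ vanish at $x_0$, and $\lambda_{0,1}=rx_0^{r-1}z+O(z^2)$. By (4.2),
$$\lambda_{0,0}=\lambda_{1,0}(x_0)\lambda_{0,1}+O(z^2).$$
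The second equation now gives $r(r-2)x_0^{r-1}=0$, a contradiction.

**Step 2. The function $z$ has no zero or pole at $\alpha=\pm1$.**

Let $v,v'$ be the orders of $z$ at $1,-1$. Put $s=(\alpha^{1/2}-\alpha^{-1/2})/2$ and $q=s^2=(x-1)/2$. By Step 1 and (2.8),
$$z=\mu\,\alpha^\gamma s^v(1+q)^{v'/2}$$
with $\mu\ne0$ and $\gamma\in\frac12\mathbb Z$. Suppose that $v>0$, and consider the end at $\alpha=1$.

For $\nu=i+\epsilon$ we have $P_\nu=1+\nu(\nu+1)q+O(q^2)$. The Wronskian formula gives $dR_i/dq=1/(q(1+q)P_\nu^2)$. Together with the standard expansion of $Q_\nu$ at $1$, this yields
$$R_i=\log q+2\psi(1+\nu)-2\psi(1+\epsilon)-(1+2\nu(\nu+1))q+O(q^2).$$
Hence $I=z^\epsilon q^\eta I_0$, where $I_0$ is a power series in $z,q$ beginning with
$$I_0=1+z\exp\frac{2\eta}{1+\epsilon}+q\big(r\epsilon(1+\epsilon)-\eta(1+2\epsilon+2\epsilon^2)\big)+\cdots.\tag{4.3}$$
To first order in $\epsilon,\eta$, its coefficient of $zq$ is $2r+3r\epsilon+(4r-5)\eta$. Also $\partial_\nu P_\nu|_{\nu=0}=\log(1+q)$. At $\epsilon=\eta=0$ we obtain, modulo $(z^2q,zq^2)$,
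$$\begin{aligned}\partial_\epsilon\log I_0&=r\log(1+q)+2rzq,\\ \partial_\eta\log I_0&=-\log(1+q)-2\log(1-z)+4(r-1)zq.\end{aligned}\tag{4.4}$$

Use the coordinates $s$ and $y=\log(z/(\mu s^v))$. In them $C$ is given by
$$y=y_0(s)=\gamma\log\alpha+\tfrac{v'}2\log(1+q).$$
Since $N\Pi=0$, the leading term of $\Pi$ is a polynomial in $y$ alone. By (4.1) we may take it to be $y^j$. Then Lemma 2.3 gives
$$\Pi=j!\,[\xi^j]\ e^{\xi y}\,I_0\big|_{\epsilon=\xi,\ \eta=-v\xi/2}.$$
Under this substitution, the coefficients of $z$ and $q$ in (4.3) become
$$A(\xi)=\exp\frac{-v\xi}{1+\xi},\qquad B(\xi)=\Big(r+\frac v2\Big)\xi+(r+v)\xi^2+v\xi^3.$$
Every Taylor coefficient $A_l$ of $A$ is nonzero, with sign $(-1)^l$.

*The case $j\ge2$.* Apply (4.1) with $h=\min(v,2)$. If $v=1$, then $\phi(0)=j!\mu A_j\ne0$. If $v\ge3$, the coefficient of $y^{j-2}$ in $\phi$ is $j(j-1)(r+v)\ne0$. Both are impossible. So $v=2$, and
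$$\phi=j!\,[\xi^j]\,e^{\xi y}(\mu e^yA+B),\qquad A=1-2\xi+4\xi^2-\tfrac{22}3\xi^3+\cdots.$$
If $j\ge4$, then again $\phi(0)\ne0$. If $j=3$, then $\phi(0)=0$ gives $\mu=3/11$, and $\phi'(0)=6(r+2-10/11)\ne0$. Hence $j=2$. Now $\phi(0)=0$ gives $\mu=-(r+2)/4$, and so $\phi'(0)=r$. By (4.1) we get $\gamma=0$ and $v'=-r$.

*The case $j=1$.* By (4.4), the equation $\Pi=0$ on $C$ reads
$$\gamma\log\alpha+\Big(r+\frac{v+v'}2\Big)\log(1+q)+v\log(1-z)+(2r-2v(r-1))zq=O(|z^2q|+|zq^2|).$$
Here $\log\alpha=2s-s^3/3+\cdots$.

* If $v\ge3$, the coefficients of the first two terms must vanish. Then $v\log(1-z)$ cannot be cancelled.
* If $v=2$, then $\gamma=0$. The coefficients of $q$ and $q^2$ give $2\mu=r+1+v'/2$ and $\mu=3-2r-v'$. Hence $v'=2-2r$.
* If $v=1$, the coefficients of $s,s^2,s^3$ give
$$2\gamma=\mu,\qquad3\mu^2=2r+1+v',\qquad11(1-\mu^2)=3v'.$$
Hence $v'=11(1-r)/10$.

In every case, $v>0$ implies $v\le2$ and $v'<-2$. Applying the first inequality to the images of $C$ under (2.8) gives $|v|,|v'|\le2$. The second inequality then shows that $v>0$ is impossible. By (2.8) again, $v=v'=0$.

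**Step 3. Conclusion.**

Now $z=\kappa\alpha^\gamma$ with $\gamma\in\mathbb Z$. Step 1 with $x_0=\infty$, applied to $z$ and $1/z$, gives $|\gamma|\le r$. If $\kappa=1$, then $\gamma\not\equiv r\pmod2$, and the second symmetry in (2.8) changes $\kappa$ to $-1$. So we may assume that $\kappa\ne1$.

There is then an end of type (E2). Since $N_\alpha\Pi=0$, the leading term of $\Pi$ does not involve $\log q$. By Lemma 2.3,
$$\Pi=\big(1+rq\,\theta(\theta+1)+O(q^2)\big)\frac{D(y)}{1-z},\qquad y=\log(z/\kappa),$$
where we may take $D$ monic of degree $j$.

Apply (4.1) to $(1-z)\Pi$, with $h=2$ and $y_0=\gamma\log\alpha$. We get $D=y^j$, $\gamma=0$, and
$$\phi=r(1-z)\,\theta(\theta+1)\frac{y^j}{1-z}=O(y^j).$$
If $j\ge2$, then $\phi$ begins with $rj(j-1)y^{j-2}$. So $j=1$, and
$$0=\phi(0)=r\,\frac{1+\kappa}{1-\kappa}.$$
Thus $z=-1$. Undoing the symmetry, the original function is $z=\pm1$. ∎

*Proof of Theorem* 1.3. The monodromy along a generic line $\alpha=\text{const}$ is normal in the monodromy of $\mathcal H$ on $S$. By Theorem 1.4, the two algebraic groups have the same derived Lie algebra $\mathfrak g$. It is simple, because $n\ge6$. When $r$ is even it is not $\mathfrak{so}_n$, since $N_z$ has Jordan blocks of even size with multiplicity one.

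The largest Jordan block of $\operatorname{ad}N_z$ on $\mathfrak g$ has size $2r-1$ if $\mathfrak g=\mathfrak{sl}_n$ or $\mathfrak{sp}_n$. It has size $2r-3$ if $\mathfrak g=\mathfrak{so}_n$. In all cases $(\operatorname{ad}N_z)^6\ne0$.

Let $G$ be the connected algebraic monodromy group of $\mathbb V$. It is semisimple, and its adjoint group is $\mathbb Q$-simple because the constituents of $\mathbb V$ are Galois conjugate. The connected monodromy group of a variation is normal in its generic Mumford–Tate group [A]. So $\operatorname{Lie}G$ is a variation of weight $0$ with generic Mumford–Tate group $G^{\rm ad}$. By (H3) it has a nonzero Hodge piece of type $(l,-l)$ with $l\ge3$. That is, its level is at least $3$.

Baldi, Klingler and Ullmo [BKU, Theorem 1.5] proved the following. For a polarizable integral variation of level at least $3$ with simple adjoint generic Mumford–Tate group, the union of the proper special subvarieties on which the period map is nonconstant is algebraic. In our case this union is a finite set of curves in $S$.

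The period map of $\operatorname{Lie}G$ has generic rank $2$. Indeed, the solution $\sum_iz^iP_i^{r-1}Q_i$ is killed by $N_z$ but not by $N_\alpha$, so these two logarithms are linearly independent. They have type $(-1,-1)$, so they remain independent modulo $\operatorname{Fil}^0$. By (H3), the period map is an immersion near $(1,0)$.

Choose $\Delta_r\ne0$ vanishing on the special curves, on the locus where the rank drops, and on the complement of $S$. Suppose $\Delta_r$ does not vanish on a curve $C$. Then $C$ has generic Mumford–Tate group $G^{\rm ad}$ and nonconstant period map. Its connected monodromy group is a nontrivial normal subgroup of $G^{\rm ad}$, hence all of it. So $\mathcal H$ is strongly irreducible along $C$, and Lemma 3.2 applies. ∎

## 5. Two conjectures

**Conjecture 5.1.** *For $r\ge4$, every family whose denominator is not in the list (1.2) is $r$-generic.*

By Theorem 1.3, the counterexamples for a given $r$ lie on finitely many curves. By Theorem 1.1, none has $z$ rational in $\alpha$.

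**Conjecture 5.2.** *Let $r\ge4$. Consider the triples of integers $(b,c,m)$ with $bcdm\ne0$ and $m$ not in (1.2), for which some nonzero linear polynomial $f\in\mathbb Z[k]$ that does not telescope satisfies $S_p(f)\equiv0\pmod p$ for all large $p$. Up to the scaling $(b,c,m)\mapsto(\lambda b,\lambda^2c,\lambda^rm)$, there are only finitely many such triples.*
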